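\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\pt}{\phi^{\natural}}
\newcommand{\pd}{\phi_0^{\flat}}
\newcommand{\lb}{\underline{b}}
\newcommand{\ub}{\overline{b}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[1]{\par\medskip\noindent\underline{\textbf{#1}}\ }

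\title[Sharp Minimal Entropy Conditions]{Sharp Minimal Entropy Conditions for Scalar Conservation Laws with Non-Convex Fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find a necessary and sufficient condition for one strictly convex entropy to select the Kru\v{z}kov solution of a $1$-d scalar conservation law with a non-convex flux, for data and solutions with values in prescribed intervals. When the condition holds, we obtain an $L^1$-contraction with no $BV$ or trace assumption. When it fails, we use convex integration to build uncountably many solutions of a Riemann problem. For concave-convex fluxes, we then determine exactly which Kru\v{z}kov entropies must be added to obtain uniqueness among all bounded weak solutions, for any interval of data. This removes the regularity hypotheses from a theorem of Cheng, replaces its threshold by the optimal one, and covers data that cross the inflection point.
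\end{abstract}
\maketitle

\tableofcontents

\section{Introduction \& main results}
We study the Cauchy problem
\begin{equation}\label{cl}
u_t+f(u)_x=0 \quad (t>0,\ x\in\R),\qquad u(0,\cdot)=u^0\in L^\infty(\R),
\end{equation}
where $f\in C^2(\R)$. All weak solutions in this paper are bounded, and the datum enters through the usual weak formulation. Given a convex function $\zeta$ and a flux $Q$ with $Q'=\zeta'f'$, a weak solution is called \emph{$\zeta$-entropic} if
\begin{equation}\label{entropic}
\zeta(u)_t+Q(u)_x\le 0\quad\text{in }\mathcal D'((0,\infty)\times\R).
\end{equation}
\begin{notation}
We fix one entropy $\eta\in C^2(\R)$ with $\eta''>0$, and call its flux $q$. The Kru\v{z}kov entropies are $\eta_k(u)=|u-k|$, with fluxes $q_k(u)=\sgn(u-k)(f(u)-f(k))$. We write $g(v|w)=g(v)-g(w)-g'(w)(v-w)$ for $g=f,\eta$, and $\sigma(u,v)=\frac{f(u)-f(v)}{u-v}$.
\end{notation}

Kru\v{z}kov \cite{Kruzkov} proved that the whole family $\{\eta_k\}$ selects a unique solution. If $f$ is strictly convex, then $\eta$ alone selects it. This is due to Panov \cite{Panov}; other proofs and extensions were given by De Lellis, Otto \& Westdickenberg \cite{DOW}, Krupa \& Vasseur \cite{KV}, and Cao \& Chen \cite{CC}.

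Without convexity, a single entropy allows non-classical shocks \cite{LeFloch}. The basic case is that of a \emph{concave-convex} flux:
\begin{equation}\label{cc}
uf''(u)>0\quad(u\ne0),\qquad \lim_{|u|\to\infty}f'(u)=+\infty .
\end{equation}
Two states are then attached to each $u\neq0$ (see Lemma \ref{aux}). The tangent to the graph of $f$ at $\pt(u)$ passes through $(u,f(u))$, and the jump between $u$ and $\pd(u)$ dissipates no $\eta$-entropy. Both maps fix $0$, and $\pd(u)<\pt(u)<0$ for $u>0$.

To our knowledge, the best result in this setting is that of Cheng \cite[Theorems 1.3, 1.4]{Cheng}. He assumes \eqref{cc}, $f\in C^4$, $f'''(0)\ne0$ and $\eta\in C^3$, and takes $BV$ data with values in $[\lb,\ub]$, where $\lb>0$. With $k=\pt(\lb)$, he shows that the Kru\v{z}kov solution is unique and $L^2$-stable among the $\eta$- and $\eta_k$-entropic solutions which have data $\ge k$ and verify the Strong Trace property. The last condition asks for strong one-sided traces along every Lipschitz curve. His proof combines $a$-contraction with front tracking; see also \cite{Cheng2} for shocks of systems.

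Here we solve the problem among all bounded weak solutions. The answer is governed by the determinant that appears in Tartar's commutation relation \cite{Tartar}:
\begin{equation}\label{Ddef}
D(u,v)=(u-v)(q(u)-q(v))-(f(u)-f(v))(\eta(u)-\eta(v)).
\end{equation}
It is symmetric, and a Rankine--Hugoniot jump from $u_-$ to $u_+$ is $\eta$-entropic exactly when $(u_--u_+)D(u_-,u_+)\ge0$. Let $I\subset J$ be compact intervals, which will contain the values of the data and of the solutions respectively. Consider the condition
\begin{equation}\label{sign}
\text{for every $p\in I$, the function $D(p,\cdot)$ does not take both signs on $J$.}
\end{equation}
Our first theorem holds for every $C^2$ flux.

\begin{theorem}\label{thmunique}
Assume \eqref{sign}, and let $L=\max_J|f'|$. Let $u$ be an $\eta$-entropic weak solution of \eqref{cl} with values in $J$. Let $v$ be a Kru\v{z}kov solution whose datum $v^0$ has values in $I$. Then, for all $R>0$ and almost every $t>0$,
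\begin{equation}\label{contraction}
\int_{-R}^R|u(t,x)-v(t,x)|\diff x\le\int_{-R-Lt}^{R+Lt}|u^0(x)-v^0(x)|\diff x .
\end{equation}
In particular, if $u^0$ has values in $I$, then $u$ is the Kru\v{z}kov solution.
\end{theorem}

For convex $f$ we have $D\ge0$, so \eqref{sign} always holds. Our second theorem shows that \eqref{sign} is also necessary.

\begin{theorem}\label{thmwild}
Assume that $f''$ has finitely many zeros in $J$, that $I$ is not a point, and that \eqref{sign} fails. Then there are $u_L,u_R\in I$ for which the Riemann problem has uncountably many $\eta$-entropic weak solutions with values in $J$. These solutions attain the datum strongly in $L^1$, and they do not verify the Strong Trace property.
\end{theorem}

For concave-convex fluxes, we use these results to describe all the sets of Kru\v{z}kov entropies that restore uniqueness. The levels $k$ for which a given solution is $\eta_k$-entropic form a closed set, so it is enough to consider closed sets of levels.

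\begin{theorem}\label{thmclass}
Assume \eqref{cc}. Let $I=[\lb,\ub]$ with $\lb<\ub$, and let $\K\subset\R$ be closed. Consider the bounded weak solutions of \eqref{cl} that have data with values in $I$, are $\eta$-entropic, and are $\eta_k$-entropic for all $k\in\K$. All of them are Kru\v{z}kov solutions if and only if
\[
\begin{cases}
\K\cap[\pd(\lb),\lb]\neq\emptyset, &\text{in the case } 0\le\lb,\\
\K\cap[\ub,\pd(\ub)]\neq\emptyset, &\text{in the case } \ub\le0,\\
\K\supset I\cap\pt(I), &\text{in the case } \lb<0<\ub.
\end{cases}
\]
\end{theorem}

The first case gives the sharp form of Cheng's theorem.

\begin{corollary}\label{corsharp}
Assume \eqref{cc}, and let $0\le\lb<\ub$.
\begin{enumerate}
\item Let $\pd(\lb)\le k\le\lb$. Let $u$ be an $\eta$- and $\eta_k$-entropic weak solution with $u^0\ge k$, and let $v$ be a Kru\v{z}kov solution with $\lb\le v^0\le\ub$. Then \eqref{contraction} holds with $J=[k,M]$, where $M=\max(\ub,\|u\|_\infty)$. Hence, for almost every $t$,
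\[
\|u(t)-v(t)\|_{L^2(-R,R)}^2\le (M-k)\sqrt{2R+2Lt}\ \|u^0-v^0\|_{L^2(\R)}.
\]
\item For every other $k\in\R$, some Riemann datum with values in $[\lb,\ub]$ has uncountably many $\eta$- and $\eta_k$-entropic solutions.
\end{enumerate}
\end{corollary}

Thus the $BV$ and Strong Trace hypotheses of \cite{Cheng} can be dropped, the stability has a rate, and the lowest admissible level is $\pd(\lb)$. For $f(u)=u^3$ and $\eta(u)=u^2$ this level is $-\lb$, whereas $\pt(\lb)=-\lb/2$. In that example, $\eta$ alone fails to give uniqueness for \emph{every} shock between positive states (Appendix \ref{app}).

\begin{remark}
Sharpness is meant in the class of bounded weak solutions. The solutions of Theorem \ref{thmwild} are very rough, and we do not determine the optimal level within the smaller classes of $BV$ solutions or of solutions with strong traces.
\end{remark}

Like \cite{Panov,DOW}, the proof of Theorem \ref{thmunique} works with the potential of $u$. The idea of testing the entropy inequality on sublevel sets of the potential comes from \cite{DOW}; see also \cite{ALR}. We turn the resulting maximum principle directly into Kru\v{z}kov's inequality, one level at a time, by an argument of lap number type (cf.\ \cite{Matano}).

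For Theorem \ref{thmwild}, we write the entropy equality as a differential inclusion, following Kirchheim, M\"uller \& \v{S}ver\'ak \cite{KMS}. We solve it by the theorem of M\"uller \& \v{S}ver\'ak \cite{MS}, and insert the solution in a fan as in \cite{Sz,CDK}. The closest results of this kind are those of Krupa \cite{Krupa} and Lorent \& Peng \cite{LP}, who obtain non-uniqueness with one entropy for the $p$-system. In the scalar case the constitutive set is only a curve in $\R^{2\times2}$. Curves without rank-one connections enjoy strong regularity properties \cite{LLP}. Our main task is to show that suitable rank-one connections of the curve generate an open set on which convex integration works.

Theorems \ref{thmunique} and \ref{thmwild} are proved in Sections \ref{secunique} and \ref{secwild}. Section \ref{secclass} contains the proofs of Theorem \ref{thmclass} and Corollary \ref{corsharp}.

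\section{From one entropy to Kru\v{z}kov's inequalities}\label{secunique}
\subsection{Outline of the proof of Theorem \ref{thmunique}}
We say that a weak solution \emph{verifies $(K_p)$} if it satisfies Kru\v{z}kov's inequality at the level $p$, including the initial time:
\[
\mathfrak m_p:=\partial_t\bigl(|u-p|\ind_{t>0}\bigr)+\partial_x\bigl(q_p(u)\ind_{t>0}\bigr)-|u^0-p|\,\delta_{t=0}\le0\quad\text{in }\mathcal D'(\R^2).
\]
For a convex entropy $\zeta$, let $D_\zeta$ be defined by \eqref{Ddef} with $(\zeta,Q)$ in place of $(\eta,q)$. The key proposition deals with a single level.

\begin{proposition}\label{proplevel}
Let $u$ be a $\zeta$-entropic weak solution with values in a compact interval $J$. Let $p\in J$, and suppose that $\zeta(p)=0$ and $\zeta>0$ elsewhere. Then $u$ verifies $(K_p)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $D_\zeta(p,\cdot)\ge0$ and $f(\cdot|p)\ge0$ on $J$;
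\item[(ii)] $D_\zeta(p,\cdot)\le0$ and $f(\cdot|p)\le0$ on $J$;
\item[(iii)] $\zeta=\eta_p$.
\end{enumerate}
\end{proposition}

The second proposition records what Kru\v{z}kov's argument gives when only some levels are available.

\begin{proposition}\label{propkruzkov}
Let $u$ be a weak solution with values in $J$, and let $I\subset J$.
\begin{enumerate}
\item[(a)] Suppose that $u$ verifies $(K_p)$. If $u^0\ge p$ then $u\ge p$, and if $u^0\le p$ then $u\le p$.
\item[(b)] If $u$ verifies $(K_p)$ for all $p\in I$, then \eqref{contraction} holds for every Kru\v{z}kov solution $v$ whose datum has values in $I$.
\end{enumerate}
\end{proposition}

\subsection{Preliminaries}
For $u\ne v$, let $\ell_{u,v}$ be the affine function that agrees with $f$ at $u$ and $v$. An integration by parts gives
\begin{equation}\label{Dint}
D_\zeta(u,v)=|u-v|\int(\ell_{u,v}-f)\diff\zeta'',
\end{equation}
where the measure $\zeta''$ is integrated over the interval between $u$ and $v$. In particular, $D_\zeta$ is linear in $\zeta$, and it does not change when an affine function is added to $f$ or to $\zeta$. By direct differentiation,
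\begin{equation}\label{Dder}
\partial_u\sigma(u,v)=\frac{f(v|u)}{(u-v)^2},\qquad
\partial_u\frac{D(u,v)}{u-v}=\frac{f(v|u)\,\eta(v|u)}{(u-v)^2}.
\end{equation}

\begin{lemma}\label{signlemma}
Let $v\ne p$, and suppose that $D(p,\cdot)\ge0$ between $p$ and $v$. Then $f(v|p)\ge0$, and $f(v|p)>0$ unless $f$ is affine between $p$ and $v$. The same holds with the inequalities reversed.
\end{lemma}
\begin{proof}
On the closed interval between $p$ and $v$, define the continuous function $r(w)=f(w|p)/|w-p|$, with $r(p)=0$. By \eqref{Dint},
\[
D(p,w)=|w-p|\int |k-p|\,\bigl(r(w)-r(k)\bigr)\eta''(k)\diff k,
\]
the integral being taken between $p$ and $w$. If $r$ had a negative minimum at $w$, then $D(p,w)$ would be negative. So $r\ge0$. If $r(v)=0$, the formula with $w=v$ forces $r\equiv0$. For the last statement, replace $f$ by $-f$.
\end{proof}

\subsection{Proof of Theorem \ref{thmunique}}
Let $p\in I$ and $\zeta=\eta(\cdot|p)$. Then $u$ is $\zeta$-entropic and $D_\zeta=D$. By \eqref{sign} and Lemma \ref{signlemma}, we are in case (i) or (ii) of Proposition \ref{proplevel}. So $u$ verifies $(K_p)$ for all $p\in I$, and Proposition \ref{propkruzkov}(b) applies. \qed

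\subsection{Proof of Proposition \ref{proplevel}}
Let $L=\max_J|f'|$ and normalize $Q(p)=0$. Since $\zeta$ is monotone on each side of $p$, we have $|Q|\le L\zeta$ on $J$. By the weak formulation of \eqref{cl}, there is a Lipschitz function $W$ on $[0,\infty)\times\R$ with
\[
W_x=u-p,\qquad W_t=f(p)-f(u),\qquad W_x(0,\cdot)=u^0-p.
\]
Fix $L'>L$. Consider the diamonds $\Delta_r=\{|x|+L'|t|\le r\}$, and a convex polygon
\[
\Omega=\bigl((t_0,x_0)+\Delta_r\bigr)\cap\{t\ge0\}
\]
with non-empty interior. The boundary of $\Omega$ consists of an upper arc $\Gamma^+$ and a lower arc $\Gamma^-$. Both are closed graphs over the same $x$-interval, and they meet only at their endpoints. The function $\psi=r-|x-x_0|-L'(t-t_0)$ is non-negative on $\Omega$ and vanishes there exactly on $\Gamma^+$.

\step{Step 1: A maximum principle.}
We claim that, for every $y\in\R$, each connected component of $\Omega\cap\{W<y\}$ or of $\Omega\cap\{W>y\}$ meets $\Gamma^-$.

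Suppose that $D_\zeta(p,\cdot)\ge0$ on $J$, and that a component $O$ of $\Omega\cap\{W<y\}$ misses $\Gamma^-$. Since $W=y$ on the relative boundary of $O$ in $\Omega$, the function $\varphi=(y-W)\ind_O$ is Lipschitz on $\Omega$, with $\nabla\varphi=-\ind_O\nabla W$ almost everywhere. The product $\varphi\psi$ is non-negative and vanishes on $\partial\Omega$. By approximation, it can be used as a test function in \eqref{entropic}. We obtain
\begin{align*}
0&\le\iint_O\psi\bigl[\zeta(u)(f(u)-f(p))-Q(u)(u-p)\bigr]+\iint_O\varphi\bigl[\psi_xQ(u)-L'\zeta(u)\bigr]\\
&\le-\iint_O\psi\,D_\zeta(p,u)-(L'-L)\iint_O\varphi\,\zeta(u).
\end{align*}
Hence $u=p$ almost everywhere in $O$. Then $\nabla\varphi=0$ almost everywhere in $\Omega$, so $\varphi\equiv0$, a contradiction.

If $D_\zeta(p,\cdot)\le0$ on $J$, the same computation with $\varphi=(W-y)\ind_O$ proves the claim for $\{W>y\}$. This settles case (iii), where $D_\zeta(p,\cdot)\equiv0$.

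In case (i), it remains to treat $\{W>y\}$. Here $W_t+f'(p)W_x=-f(u|p)\le0$. So $W$ does not decrease when we follow a line of speed $f'(p)$ backward in time. Along such a line $\psi$ increases strictly, and therefore the line leaves $\Omega$ through $\Gamma^-$. This proves the claim. Case (ii) is symmetric.

\step{Step 2: The variation of $W$ decreases.}
We show that
\begin{equation}\label{var}
\Var(W;\Gamma^+)\le\Var(W;\Gamma^-).
\end{equation}
Take points $z_0,\dots,z_n$ of $\Gamma^+\setminus\Gamma^-$, ordered from left to right, such that $\Sigma=\sum_i|W(z_i)-W(z_{i-1})|>0$. After discarding some points, without changing $\Sigma$, we may assume that the increments are non-zero and alternate in sign. Each $z_i$ is then a peak or a trough of the sequence $W(z_i)$. Let $2\eps>0$ be smaller than the modulus of every increment.

Components of relatively open subsets of $\Omega$ are path-connected. By Step 1, there is a path in $\Omega$ from $z_i$ to a point $z_i'\in\Gamma^-$ along which $W>W(z_i)-\eps$ if $z_i$ is a peak, and $W<W(z_i)+\eps$ if $z_i$ is a trough. Consecutive paths are disjoint. In a closed disc, two paths whose endpoints interlace on the boundary must meet. So $z_{i-1}'$ lies to the left of $z_i'$ for every $i$, and
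\[
\Var(W;\Gamma^-)\ge\sum_i|W(z_i')-W(z_{i-1}')|\ge\Sigma-2n\eps .
\]
Letting $\eps\to0$ and taking the supremum over the points $z_i$ gives \eqref{var}.

\step{Step 3: Conclusion.}
For almost every $(t_0,x_0)$, the value of $\mathfrak m_p*\ind_{\Delta_r}$ at $(t_0,x_0)$ is the outward flux of the field $(|u-p|,q_p(u))$ through the slanted sides of $\Omega$, minus the integral of $|u^0-p|$ over $\Omega\cap\{t=0\}$. It is zero if $\Omega$ has empty interior. A slanted side is a graph $t=t(x)$ with $t'=\pm1/L'$. Since $|W_t|\le L|W_x|$, the upward flux through it has density
\[
|u-p|-t'q_p(u)=\sgn(W_x)(W_x+t'W_t)=\Bigl|\frac{\mathrm d}{\mathrm dx}W(t(x),x)\Bigr|,
\]
again for almost every $(t_0,x_0)$. On $\{t=0\}$ we have $|u^0-p|=|W_x|$. Therefore
\[
\mathfrak m_p*\ind_{\Delta_r}=\Var(W;\Gamma^+)-\Var(W;\Gamma^-)\le0\quad\text{almost everywhere}.
\]
Dividing by the area of $\Delta_r$ and letting $r\to0$, we obtain $\mathfrak m_p\le0$. \qed

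\subsection{Proof of Proposition \ref{propkruzkov}}
Add the weak formulation to $(K_p)$, or subtract it, and test with a cut-off of a backward cone. For $x_1<x_2$ and almost every $t$, this gives
\begin{equation}\label{cone}
\int_{x_1}^{x_2}(u(t,x)-p)_\pm\diff x\le\int_{x_1-Lt}^{x_2+Lt}(u^0-p)_\pm\diff x,
\end{equation}
which proves (a).

For (b), recall that $v$ has values in $I$. Kru\v{z}kov's doubling of variables \cite{Kruzkov} uses the entropy inequality for $u$ only at levels which are values of $v$. It therefore applies, and shows that $t\mapsto\int_{|x|<\rho-Lt}|u-v|\diff x$ is essentially non-increasing for each $\rho>0$. By \eqref{cone},
\[
\operatorname*{ess\,lim\,sup}_{t\to0}\int_{-\rho}^{\rho}|u(t,x)-g(x)|\diff x\le\int_{-\rho}^{\rho}|u^0-g|\diff x
\]
for every step function $g$ with values in $I$. By density, this also holds for $g=v^0$. Since $v(t)\to v^0$ in $L^1_{loc}$, we obtain \eqref{contraction}. \qed

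\section{Non-uniqueness beyond the threshold}\label{secwild}
\subsection{Outline of the proof of Theorem \ref{thmwild}}
Define
\[
G(u)=\begin{pmatrix}u&f(u)\\ \eta(u)&q(u)\end{pmatrix},\qquad\text{so that}\qquad D(u,v)=\det(G(u)-G(v)).
\]
A segment $[X,Y]\subset\R^{2\times2}$ is \emph{rank-one} if $\det(X-Y)=0$. A set is \emph{lamination convex} if it contains every rank-one segment whose endpoints it contains. The smallest lamination convex set containing $E$ is denoted $E^{lc}$. Let $N_\eps$ be the open $\eps$-neighborhood of $G(J)$. The first notion below is a variant of one in \cite{MSy}.

\begin{definition}
An open set $\V\subset\R^{2\times2}$ is \emph{reducible} if $\V\subset(\V\cap N_\eps)^{lc}$ for every $\eps>0$. We denote by $\U$ the union of all reducible sets. A state $a\in\inte J$ is \emph{flexible with speed $\sigma_0$} if $\sigma_0\ne f'(a)$ and
\[
G(a)+\xi\otimes(1,\sigma_0)\in\U\quad\text{for some }\xi\in\R^2 .
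\]
\end{definition}

The set $\U$ is itself reducible. It is bounded, since it lies in the convex hull of $G(J)$. As $\U$ is open, a state $a\in\inte J$ is flexible with some speed if and only if $\det(P-G(a))=0$ for some $P\in\U$. The first proposition explains the role of flexible states.

\begin{proposition}\label{propfan}
Let $u_L$ be flexible with speed $\sigma_0$. Let $u_R\in J$ satisfy $(u_L-u_R)D(u_L,u_R)>0$ and $\sigma_0<\sigma(u_L,u_R)$. Then the conclusion of Theorem \ref{thmwild} holds for the Riemann datum $(u_L,u_R)$.
\end{proposition}

The second proposition produces flexible states. We call $(a,c)\in(\inte J)^2$ a \emph{regular zero} if $D(a,c)=0$ and both partial derivatives of $D$ are non-zero at $(a,c)$. By \eqref{Dder}, this means that $a\neq c$, $D(a,c)=0$, and $\sigma(a,c)$ differs from $f'(a)$ and $f'(c)$.

\begin{proposition}\label{propseed}
Let $(a,c)$ be a regular zero with $f''(a)f''(c)<0$. Then $a$ is flexible, with speeds arbitrarily close to $\sigma(a,c)$.
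\end{proposition}

The last proposition finds flexible states wherever the sign condition fails.

\begin{proposition}\label{propchain}
Assume that $f''$ has finitely many zeros in $J$. If $p\in\inte J$ is not in the closure of the set of flexible states, then $f''(p)D(p,\cdot)\ge0$ on $J$.
\end{proposition}

\subsection{Preliminaries}
We use the following form of the in-approximation theorem. In \cite{MS} it is proved with the larger rank-one convex hull in place of $U_{i+1}^{lc}$.

\begin{lemma}[Theorem 3.2 in \cite{MS}]\label{MSlemma}
Let $\mathcal C\subset\R^{2\times2}$ be compact. Let $U_1,U_2,\dots$ be uniformly bounded open sets such that $U_i\subset U_{i+1}^{lc}$ and $\sup_{X\in U_i}\operatorname{dist}(X,\mathcal C)\to0$. Then, for every $P\in U_1$ and every open square, there is a Lipschitz map $w$ from the square to $\R^2$ which vanishes on the boundary and satisfies $P+\nabla w\in\mathcal C$ almost everywhere.
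\end{lemma}

The lemma applies to $\mathcal C=G(J)$, with $U_1=\U$ and $U_i=\U\cap N_{1/i}$ for $i\ge2$. The next two lemmas concern flexible states.

\begin{lemma}\label{armlemma}
Let $a$ be flexible with speed $\sigma_0$. Then there is $\xi\in\R^2$ such that
\[
G(a')+\tau\,\xi\otimes(1,\sigma_0)\in\U
\]
for all $\tau\in(0,1]$ and all $a'$ in a neighborhood of $a$.
\end{lemma}
\begin{proof}
Let $\V$ be the set of matrices $X=G(b)+\tau(P-G(b))$, where $\tau\in(0,1]$, $P\in\U$, and $b\in\inte J$ is a simple zero of $u\mapsto\det(P-G(u))$. The derivative of $\det(X-G(u))$ at $u=b$ is linear in $X-G(b)$, so $b$ is also a simple zero of this function. If $X'$ is close to $X$, then $\det(X'-G(u))$ has a simple zero $b'$ close to $b$, and $G(b')+\tau^{-1}(X'-G(b'))\in\U$. Hence $\V$ is open. For every $\eps$, each point of $\V$ lies on a rank-one segment from a point of $\U$ to a point of $\V\cap N_\eps$. So $\U\cup\V$ is reducible, and $\V\subset\U$.

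Since $\U$ is open, we can choose $\xi$ in the definition of flexibility with $\xi_2\ne\eta'(a)\xi_1$. For $a'$ close to $a$, the matrix $P=G(a')+\xi\otimes(1,\sigma_0)$ lies in $\U$, and
\[
\partial_u\det(P-G(u))\big|_{u=a'}=(\xi_2-\eta'(a')\xi_1)(f'(a')-\sigma_0)\ne0 .
\]
So the matrices in the statement belong to $\V$.
\end{proof}

\begin{lemma}\label{spreadlemma}
The set of flexible states is open. If $c$ is flexible and $(a,c)$ is a regular zero, then $a$ is flexible.
\end{lemma}
\begin{proof}
Openness follows from Lemma \ref{armlemma}. Apply that lemma at $c$. The matrices $G(c')+\tau\xi\otimes(1,\sigma_0)$, with $c'$ in a small interval around $c$ and $\tau\in(0,1]$, form a connected subset of $\U$. Since $D(\cdot,a)$ changes sign at $c$, letting $\tau\to0$ shows that $\det(\cdot-G(a))$ takes both signs on this subset. So it vanishes at a point of $\U$.
\end{proof}

\subsection{Proof of Theorem \ref{thmwild}}
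As \eqref{sign} fails, continuity gives an open interval $I'\subset I$ such that $D(p,\cdot)$ takes both signs on $J$ for all $p\in I'$. We may assume that $f''\ne0$ on $I'$. By Proposition \ref{propchain}, $I'$ contains a flexible state $u_L$, with some speed $\sigma_0\ne f'(u_L)$.

The substitution $(x,f,q)\mapsto(-x,-f,-q)$ changes the sign of the second column of every matrix and the sign of every speed. So we may assume that $\sigma_0<f'(u_L)$. Choose $u_R\in I'$ close to $u_L$ with $(u_L-u_R)f''(u_L)>0$. Then $\sigma_0<\sigma(u_L,u_R)$, and $(u_L-u_R)D(u_L,u_R)>0$ by \eqref{Dint}. Proposition \ref{propfan} gives the result. \qed

\subsection{Proof of Proposition \ref{propfan}}
Let $E(u_-,u_+)=D(u_-,u_+)/(u_+-u_-)$ be the entropy production of a jump. By hypothesis, $E(u_L,u_R)<0$. For small $\xi\in\R^2$, let $P=G(u_L)+\xi\otimes(1,\sigma_0)$, and define $\sigma_1$ and $e$ by
\begin{equation}\label{RH}
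(G(u_R)-P)\begin{pmatrix}-\sigma_1\\1\end{pmatrix}=\begin{pmatrix}0\\e\end{pmatrix}.
\end{equation}
Explicitly,
\begin{align*}
\sigma_1&=\frac{f(u_L)-f(u_R)+\sigma_0\xi_1}{u_L-u_R+\xi_1},\\
e&=q(u_R)-q(u_L)-\sigma_1\bigl(\eta(u_R)-\eta(u_L)\bigr)+(\sigma_1-\sigma_0)\xi_2 .
\end{align*}
At $\xi=0$ we have $\sigma_1=\sigma(u_L,u_R)>\sigma_0$ and $e=E(u_L,u_R)<0$. The Jacobian matrix of $\xi\mapsto(\sigma_1,e)$ is triangular there, with diagonal entries $(\sigma_0-\sigma_1)/(u_L-u_R)$ and $\sigma_1-\sigma_0$. So this map is a local diffeomorphism. The set of $\xi$ with $P\in\U$ is open, and $0$ lies in its closure by Lemma \ref{armlemma}. We thus obtain a non-empty open set $\mathcal O$ of pairs $(\sigma_1,e)$, with $\sigma_1>\sigma_0$ and $e<0$, each of which comes from some $P\in\U$.

Fix such a pair, and define the fan
\[
\overline G(t,x)=\begin{cases}G(u_L)&x<\sigma_0t,\\ P&\sigma_0t<x<\sigma_1t,\\ G(u_R)&x>\sigma_1t.\end{cases}
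\]
Cover the middle wedge, up to a null set, by disjoint open squares contained in it. On each square, apply Lemma \ref{MSlemma} in the variables $(x,-t)$, and extend the resulting maps by zero. Their gradients are uniformly bounded. We get a Lipschitz map $w$ which vanishes outside the wedge and satisfies $\overline G+(w_x,-w_t)\in G(J)$ almost everywhere. Write this matrix as $G(u)$, where $u$ is its first entry.

Now take $\partial_t$ of the first column plus $\partial_x$ of the second. The terms in $w$ cancel. The line $x=\sigma_0t$ does not contribute, because $P-G(u_L)$ annihilates $(-\sigma_0,1)$. By \eqref{RH},
\begin{equation}\label{production}
u_t+f(u)_x=0,\qquad \eta(u)_t+q(u)_x=e\,\delta(x-\sigma_1t)\le0\qquad(t>0).
\end{equation}
The function $u(t,\cdot)$ differs from the Riemann datum only on an interval of length $O(t)$, so the datum is attained strongly. By \eqref{production}, different pairs in $\mathcal O$ give different solutions.

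Finally, suppose that $u$ has a strong left trace $u_-(t)$ on the line $x=\sigma_1t$. By \eqref{production}, for almost every $t$, the relation \eqref{RH} holds with $G(u_-(t))$ in place of $P$. Since $e\neq0$, the pair $(\sigma_1,e)$ belongs to the set $\{(\sigma(v,u_R),E(v,u_R)):v\ne u_R\}$. This set consists of two $C^1$ curves, so it has zero area. The uncountably many other pairs in $\mathcal O$ give solutions without the Strong Trace property. \qed

\subsection{Proof of Proposition \ref{propseed}}
By the implicit function theorem, there are an open interval $A\ni a$ and a $C^2$ map $\phi$ on $A$, with $\phi(a)=c$ and $\phi'\ne0$, such that $(s,\phi(s))$ is a regular zero and $f''(s)f''(\phi(s))<0$ for all $s\in A$. The rank-one segments $[G(s),G(\phi(s))]$ sweep out a ruled surface
\[
S(\lambda,s)=(1-\lambda)G(s)+\lambda G(\phi(s)).
\]
We will connect nearby segments by short rank-one ``bridges'', and show that the bridges generate a reducible set.

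For $X\in\R^{2\times2}$, write $\widehat X=(X,\det X)\in\R^5$. The identity
\begin{equation}\label{detid}
(1-\theta)\det X+\theta\det Y-\det\bigl((1-\theta)X+\theta Y\bigr)=\theta(1-\theta)\det(X-Y)
\end{equation}
shows that $X\mapsto\widehat X$ is affine on rank-one segments. In particular,
\[
\widehat S(\lambda,s)=(1-\lambda)\gamma_0(s)+\lambda\gamma_1(s),\quad\text{where}\quad\gamma_0(s)=\widehat{G}(s),\quad\gamma_1(s)=\widehat{G}(\phi(s)).
\]

\step{Step 1: A moving basis.}
We claim that, at every $s\in A$, the vectors
\begin{equation}\label{basis}
\gamma_1-\gamma_0,\quad\gamma_0',\quad\gamma_1',\quad\gamma_0'',\quad\gamma_1''
\end{equation}
form a basis of $\R^5$.

Subtract from $f$ and $\eta$ their affine interpolants at $s$ and $\phi(s)$, and use the corresponding entropy flux that vanishes at $s$. This replaces $G$ by $M_1GM_2+M_3$, with constant matrices $M_i$ and $\det M_1=\det M_2=1$. It acts on $\widehat G$ by an invertible affine map, so it does not affect the claim. Since $D(s,\phi(s))=0$, we now have $f=\eta=q=0$ at both points $s$ and $\phi(s)$. At both points, $f'\ne0$ because the zero is regular, and $\eta'\ne0$ by strict convexity.

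Suppose that a linear form annihilates the vectors \eqref{basis}. As $\phi'\ne0$, its coefficients $c_1,\dots,c_5$ and a suitable constant $c_0$ give a function
\[
\pi(u)=c_0+c_1u+c_2f(u)+c_3\eta(u)+m(u)q(u)-c_5f(u)\eta(u),\qquad m(u)=c_4+c_5u,
\]
with $\pi=\pi'=\pi''=0$ at both points. From $\pi=0$ we get $c_0=c_1=0$. The other two conditions read
\[
c_2f'+c_3\eta'+mf'\eta'=0,\qquad f''(c_2+m\eta')+\eta''(c_3+mf')=0 .
\]
Eliminating $m$, we find that
\[
c_2\,\eta''(f')^2+c_3\,f''(\eta')^2=0\quad\text{at $s$ and at $\phi(s)$}.
\]
The coefficient of $c_2$ is positive at both points, while that of $c_3$ takes opposite signs. So $c_2=c_3=0$. Then $m$ vanishes at both points, and $c_4=c_5=0$. This proves the claim.

Let $n_s:\R^5\to\R^2$ give the last two coordinates in the basis \eqref{basis}. It depends continuously on $s$. By Taylor's formula, as $s$ and $s'$ tend to a common point $\bar s\in A$,
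\begin{equation}\label{normal}
n_s\bigl(\widehat S(\mu,s')-\widehat S(\lambda,s)\bigr)=\tfrac12(s'-s)^2\bigl((1-\mu,\mu)+o(1)\bigr),
\end{equation}
uniformly in $\lambda,\mu\in[0,1]$.

\step{Step 2: Bridges.}
By \eqref{detid}, the function $\det(S(\mu,s')-S(\lambda,s))$ is affine in $\lambda$ and in $\mu$ separately. Its values at $(\lambda,\mu)=(0,0)$ and $(1,1)$ are $D(s',s)$ and $D(\phi(s'),\phi(s))$, which are $O((s'-s)^2)$. Its values at $(1,0)$ and $(0,1)$ are $D(s',\phi(s))$ and $D(s,\phi(s'))$. Put $\kappa=\partial_1D(\bar s,\phi(\bar s))\ne0$. As $s,s'\to\bar s$, we obtain
\begin{equation}\label{detexp}
\det\bigl(S(\mu,s')-S(\lambda,s)\bigr)=(s'-s)\bigl(\kappa(\lambda-\mu)+o(1)\bigr),
\end{equation}
uniformly in $\lambda,\mu\in[0,1]$. Fix $\lambda\in(0,1)$. For $s\ne s'$ close to $\bar s$, there is therefore exactly one $\mu\in(0,1)$ at which this determinant vanishes. It is a $C^1$ function of $(s,s')$ off the diagonal, and it tends to $\lambda$ as $s,s'\to\bar s$. We write $Y(\lambda,s,s')=S(\mu,s')$ for this value of $\mu$.

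A \emph{bridge} is a rank-one segment $[X,Y]$, with $X=S(\lambda,s)$, $Y=S(\mu,s')$, $\lambda,\mu\in(0,1)$ and $s,s'\in A$, such that
\[
n_s(\widehat Y-\widehat X)\in(0,\infty)^2\quad\text{and}\quad n_{s'}(\widehat X-\widehat Y)\in(0,\infty)^2 .
\]
By \eqref{normal}, the segment $[S(\lambda,s),Y(\lambda,s,s')]$ is a bridge whenever $s\neq s'$ are close enough to $\bar s$, depending on $\lambda$. Let $B_\eps$ be the union of the open segments $(X,Y)$ over all bridges $[X,Y]\subset N_\eps$.

\step{Step 3: Splitting a bridge.}
We claim that
\begin{equation}\label{split}
(X,Y)\subset\inte\bigl(B_\eps^{lc}\bigr)\quad\text{for every bridge $[X,Y]$ and every $\eps>0$.}
\end{equation}
The interior of a lamination convex set is lamination convex, as one sees by translating a segment. Also, the definition of a bridge is symmetric in its endpoints. So it suffices to show that $X_\rho=X+\rho(Y-X)$ lies in $\inte(B_\eps^{lc})$ for all small $\rho>0$.

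Write $X=S(\lambda,s)$ and $\omega=n_s(\widehat Y-\widehat X)\in(0,\infty)^2$. Choose $0<\lambda_0<\lambda<\lambda_1<1$, with $\lambda_0$ close to $0$ and $\lambda_1$ close to $1$. We can arrange that $S(\lambda_i,s)\in N_\eps$ for $i=0,1$, and that $\omega$ is a combination with positive coefficients of the two independent vectors $(1-\lambda_i,\lambda_i)$. Next, for $s^*\ne s$ and $s_i$ near $s$, put
\[
X_i(s_i)=S(\lambda_i,s_i),\quad Y_i(s_i)=Y(\lambda_i,s_i,s^*),\quad \omega_i=n_s\bigl(\widehat Y_i(s)-\widehat X_i(s)\bigr).
\]
By Step 2 and \eqref{normal}, we can fix $s^*$ so close to $s$ that:
\begin{itemize}
\item both segments $[X_i(s),Y_i(s)]$ are bridges contained in $N_\eps$;
\item $\omega_0,\omega_1$ are independent, and $\omega$ is a combination of them with positive coefficients.
\end{itemize}
By continuity, $[X_i(s_i),Y_i(s_i)]$ is still a bridge contained in $N_\eps$ for $s_i$ close to $s$.

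Define $\bar\theta\in(0,1)$ by $\lambda=(1-\bar\theta)\lambda_0+\bar\theta\lambda_1$. Near the point $(\bar\theta,s,s,0,0)$, consider the $C^1$ map into $\R^5$ given by
\[
\Phi(\theta,s_0,s_1,\tau_0,\tau_1)=(1-\theta)\widehat P_0+\theta\widehat P_1,\qquad P_i=(1-\tau_i)X_i(s_i)+\tau_iY_i(s_i).
\]
Here $\widehat P_i=(1-\tau_i)\widehat X_i+\tau_i\widehat Y_i$ by \eqref{detid}. At the base point, $\Phi=\widehat X$, and
\begin{gather*}
\partial_\theta\Phi=(\lambda_1-\lambda_0)(\gamma_1-\gamma_0),\\
\partial_{s_0}\Phi=(1-\bar\theta)\bigl((1-\lambda_0)\gamma_0'+\lambda_0\gamma_1'\bigr),\qquad
\partial_{s_1}\Phi=\bar\theta\bigl((1-\lambda_1)\gamma_0'+\lambda_1\gamma_1'\bigr).
\end{gather*}
These three vectors span $\ker n_s$. Moreover, $n_s\partial_{\tau_0}\Phi=(1-\bar\theta)\omega_0$ and $n_s\partial_{\tau_1}\Phi=\bar\theta\omega_1$. So $\Phi$ is a local diffeomorphism.

Now $\widehat X_\rho=\widehat X+\rho(\widehat Y-\widehat X)$. Along the curve $\rho\mapsto\Phi^{-1}(\widehat X_\rho)$, the derivatives at $\rho=0$ satisfy
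\[
(1-\bar\theta)\dot\tau_0\,\omega_0+\bar\theta\dot\tau_1\,\omega_1=\omega .
\]
Thus $\dot\tau_0,\dot\tau_1>0$. For small $\rho>0$, it follows that $\theta,\tau_0,\tau_1\in(0,1)$ at $\Phi^{-1}(\widehat X_\rho)$. The same is then true at $\Phi^{-1}(\widehat Z)$ for every matrix $Z$ close enough to $X_\rho$. For such $Z$, we have $P_0,P_1\in B_\eps$ and
\[
Z=(1-\theta)P_0+\theta P_1,\qquad\det Z=(1-\theta)\det P_0+\theta\det P_1 .
\]
By \eqref{detid}, $\det(P_0-P_1)=0$. Hence $Z\in B_\eps^{lc}$, which proves \eqref{split}.

\step{Step 4: Conclusion.}
By \eqref{split}, $B_{\eps'}^{lc}\subset\inte(B_\eps^{lc})$ for all $\eps,\eps'>0$. So $\V=B_\eps^{lc}$ is open and does not depend on $\eps$. Since $B_\eps\subset\V\cap N_\eps$, the set $\V$ is reducible. Therefore $(X,Y)\subset\U$ for every bridge $[X,Y]$.

For small $h>0$, take the bridge from $X=S(\frac12,a-h)$ to $Y=Y(\frac12,a-h,a+h)$. Applying \eqref{detexp} with $\lambda=0$ and $s=\bar s=a$, we get
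\[
\det(X-G(a))=\tfrac12\kappa h+o(h),\qquad\det(Y-G(a))=-\tfrac12\kappa h+o(h).
\]
So $\det(P-G(a))=0$ for some $P\in(X,Y)\subset\U$. As $h\to0$, the matrix $P-G(a)$ tends to
\[
\tfrac12(G(c)-G(a))=\tfrac12\bigl(c-a,\eta(c)-\eta(a)\bigr)\otimes(1,\sigma(a,c)).
\]
Hence $P-G(a)=\xi\otimes(1,\sigma_0)$ with $\sigma_0\to\sigma(a,c)\ne f'(a)$. \qed

\subsection{Proof of Proposition \ref{propchain}}
Let $\mathcal R$ be the open set of states in $\inte J$ that are not in the closure of the set of flexible states. Call $(p,v)\in\mathcal R\times J$ \emph{bad} if $f''(p)D(p,v)<0$. We suppose that bad pairs exist, and let $\delta\geq0$ be the infimum of $|p-v|$ over them.

\step{Step 1: From a bad pair to a regular zero.}
We claim that, for every bad pair $(p,v)$, there is a regular zero $(a,c)$ with
\begin{equation}\label{descent}
a,c\in\mathcal R,\qquad f''(a)f''(c)>0,\qquad|a-c|<|p-v| .
\end{equation}
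By \eqref{Dint}, $f''(p)D(p,\cdot)>0$ in a punctured neighborhood of $p$. Among the points between $p$ and $v$, let $c_0$ be the farthest from $p$ such that $f''(p)D(p,\cdot)\ge0$ between $p$ and $c_0$. Then $c_0$ is strictly between $p$ and $v$, and $D(p,c_0)=0$. Also, $D(p,\cdot)$ does not vanish identically near $c_0$.

By Lemma \ref{signlemma}, $f(c_0|p)\ne0$, so $\partial_1D(p,c_0)\ne0$ by \eqref{Dder}. Near $(p,c_0)$, the zero set of $D$ is thus a $C^1$ graph $\{(g(c),c)\}$, and $g$ is not constant on any neighborhood of $c_0$. So there are points $c$ arbitrarily close to $c_0$ with $g'(c)\ne0$ and $f''(c)\ne0$. Take one of them close enough to $c_0$, and let $a=g(c)$. Then $(a,c)$ is a regular zero, $a\in\mathcal R$, $f''(a)\ne0$ and $|a-c|<|p-v|$.

As $a$ is not flexible, Proposition \ref{propseed} gives $f''(a)f''(c)>0$. For $c'$ near $c$, the pair $(g(c'),c')$ is a regular zero with $g(c')\in\mathcal R$. By Lemma \ref{spreadlemma}, $c'$ is not flexible. So $c\in\mathcal R$, which proves \eqref{descent}.

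\step{Step 2: A limiting pair.}
Apply Step 1 along a minimizing sequence of bad pairs. After extracting a subsequence, the regular zeros $(a_n,c_n)$ converge to a pair $(a,c)$ with $D(a,c)=0$ and $|a-c|\le\delta$. We may also assume that the common sign of $f''(a_n)$ and $f''(c_n)$ is constant. We treat the positive sign; for the negative one, reverse the inequalities on $f''$, $D$ and $f(\cdot|\cdot)$ below.

Since $D(a_n,c_n)=0$, formula \eqref{Dint} shows that $f''<0$ somewhere between $a_n$ and $c_n$. So $f''$ has two distinct zeros there. As it has finitely many zeros in $J$, we conclude that $a\ne c$.

Let $w$ lie strictly between $a$ and $c$. For large $n$, both $|a_n-w|$ and $|c_n-w|$ are less than $\delta$, so neither $(a_n,w)$ nor $(c_n,w)$ is bad. In the limit,
\[
D(a,w)\ge0\quad\text{and}\quad D(c,w)\ge0 .
\]
The first inequality and Lemma \ref{signlemma} give $f(c|a)>0$. By \eqref{Dder}, the function $w\mapsto D(w,c)/(w-c)$ then has a positive derivative at its zero $w=a$. So, near $a$, $D(w,c)$ has the sign of $(w-a)(w-c)$. This sign is negative between $a$ and $c$, which contradicts the second inequality. \qed

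\section{Minimal entropy conditions for concave-convex fluxes}\label{secclass}
\subsection{Outline of the proof of Theorem \ref{thmclass}}
In this section we assume \eqref{cc}. The symmetry
\begin{equation}\label{symmetry}
u\mapsto-u,\qquad f(u)\mapsto-f(-u),\qquad\eta(u)\mapsto\eta(-u)
\end{equation}
preserves \eqref{cc} and exchanges the first two cases of the theorem. These two cases follow from Theorems \ref{thmunique} and \ref{thmwild}. In the third case, $\K$ need not contain the endpoints of $I$, so we must also prove the maximum principle. For this we combine $\eta$ with one Kru\v{z}kov entropy.

\begin{proposition}\label{propmixed}
Let $m<0<\beta<p\le M$, and suppose that $\ell_{m,p}(\beta)>f(\beta)$. Then every $\eta$- and $\eta_\beta$-entropic weak solution with values in $[m,M]$ verifies $(K_p)$.
\end{proposition}

\subsection{Preliminaries}
The following facts are classical \cite[Chapter II]{LeFloch}. We include the argument, since our flux is only $C^2$.

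\begin{lemma}\label{aux}
There are continuous decreasing bijections $\pt,\pd$ of $\R$, fixing $0$, with the following properties. For $v\ne p$, $f(p|v)$ has the sign of $v-\pt(p)$, and $D(p,v)$ has the sign of $v-\pd(p)$. For $p>0$, we have $\pd(p)<\pt(p)<0$.
\end{lemma}
\begin{proof}
The sign properties are clear for $p=0$. By \eqref{symmetry}, we may assume $p>0$. We have $\partial_vf(p|v)=(v-p)f''(v)$ and $f(p|p)=0$, and \eqref{cc} gives $f(p|v)\to-\infty$ as $v\to-\infty$. This defines $\pt(p)<0$ with the stated property.

By \eqref{Dder}, $D(p,v)/(v-p)$ is strictly decreasing for $v<\pt(p)$ and strictly increasing afterwards, and it tends to $0$ at $v=p$. Since $f(v|p)<0$ for very negative $v$, Lemma \ref{signlemma} shows that $D(p,\cdot)$ is negative somewhere. This defines $\pd(p)<\pt(p)$.

Finally, for fixed $v<0$, each of $f(\cdot|v)$ and $D(\cdot,v)$ changes sign exactly once on $(0,\infty)$, from negative to positive. For the first function this follows from \eqref{cc}, and for the second from the symmetry of $D$. So $\pt$ and $\pd$ are decreasing bijections from $(0,\infty)$ to $(-\infty,0)$. By \eqref{symmetry}, they are decreasing bijections of $\R$, hence continuous.
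\end{proof}

By \eqref{Dder} and Lemma \ref{aux},
\begin{equation}\label{valley}
\sigma(\cdot,p)\text{ is strictly decreasing on }(-\infty,\pt(p)]\text{ and strictly increasing afterwards},
\end{equation}
where $\sigma(p,p)=f'(p)$. We also note that
\begin{equation}\label{chord}
\ell_{w,p}(k)-f(k)=(p-k)\bigl(\sigma(k,p)-\sigma(w,p)\bigr).
\end{equation}

\subsection{Proof of Theorem \ref{thmclass} and Corollary \ref{corsharp}}
\step{Step 1: Sufficiency when $0\le\lb$.}
Let $\pd(\lb)\le k\le\lb$, and let $u$ be $\eta$- and $\eta_k$-entropic with $u^0\ge k$. By Propositions \ref{proplevel}(iii) and \ref{propkruzkov}(a), $u$ has values in $J=[k,M]$, where $M=\max(\ub,\|u\|_\infty)$. For $p\in I$, we have $\pd(p)\le\pd(\lb)\le k$, so $D(p,\cdot)\ge0$ on $J$. Theorem \ref{thmunique} applies. Together with the Cauchy--Schwarz inequality, this also proves part (1) of Corollary \ref{corsharp}.

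\step{Step 2: Necessity when $0\le\lb$.}
Suppose that $\K$ misses $[\pd(\lb),\lb]$. As $\K$ is closed, it misses $J=[\pd(\lb)-\eps,\lb+\eps]$ for some $\eps\in(0,\ub-\lb)$. The function $D(\lb,\cdot)$ takes both signs on $J$. Theorem \ref{thmwild}, applied to $[\lb,\lb+\eps]\subset J$, gives uncountably many $\eta$-entropic solutions of a Riemann problem, all with values in $J$. They are $\eta_k$-entropic for every $k\in\K$, because $\eta_k$ is affine on $J$. Taking $\K=\{k\}$ proves part (2) of Corollary \ref{corsharp}.

\medskip
From now on, $\lb<0<\ub$. We write $I\cap\pt(I)=[\alpha,\beta]$, so that
\[
\alpha=\max(\lb,\pt(\ub))<0<\beta=\min(\ub,\pt(\lb)).
\]

\step{Step 3: Sufficiency when $\lb<0<\ub$.}
Suppose that $\K\supset[\alpha,\beta]$, and let $u$ be a solution in the class considered. Let $[m,M]$ be the smallest closed interval containing $I$ and the essential range of $u$.

We first show that $m=\lb$ or $M=\ub$. Suppose that $m<\lb$ and $M>\ub$, and let $g=f-\ell_{m,M}$. If $g(\alpha)\le0$, then $g(0)<0$, because $g$ is strictly concave on $[m,0]$ and $g(m)=0$. In the same way, $g(\beta)\ge0$ implies $g(0)>0$. So $g(\beta)<0$ or $g(\alpha)>0$. By \eqref{symmetry}, we may assume the former. By continuity, $\ell_{m,p}(\beta)>f(\beta)$ for some $p\in(\ub,M)$. Propositions \ref{propmixed} and \ref{propkruzkov}(a) give $u\le p<M$, which contradicts the definition of $M$.

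By \eqref{symmetry} again, we may assume that $m=\lb$. For $p\in[0,\beta]$, $(K_p)$ holds by Proposition \ref{proplevel}(iii). If $p\in(\beta,\ub]$, then $\beta=\pt(\lb)$. The tangent to $f$ at $\beta$ passes through $(\lb,f(\lb))$ and lies strictly below $(p,f(p))$. Hence $\ell_{m,p}(\beta)>f(\beta)$, and $(K_p)$ holds by Proposition \ref{propmixed}.

So $(K_p)$ holds for all $p\in[0,\ub]$. In particular $M=\ub$, by Proposition \ref{propkruzkov}(a). The symmetric argument now gives $(K_p)$ for all $p\in[\lb,0]$. By Proposition \ref{propkruzkov}(b), $u$ is the Kru\v{z}kov solution.

\step{Step 4: Necessity when $\lb<0<\ub$.}
Suppose that $\K$ does not contain $[\alpha,\beta]$. As $\K$ is closed, we may assume by \eqref{symmetry} that it misses a neighborhood of some $k_0\in(\alpha,0)$. Then $k_0=\pt(u_-)$ for some $u_-\in(0,\ub)$. Take $u_+<k_0$ close to $k_0$, so that $u_+>\max(\lb,\pd(u_-))$. The shock from $u_-$ to $u_+$ has values in $I$ and is $\eta$-entropic.

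By \eqref{Dint} and \eqref{chord}, this shock fails to be $\eta_k$-entropic exactly when $k\in(u_+,u_-)$ and $\sigma(k,u_-)<\sigma(u_+,u_-)$. By \eqref{valley}, these levels $k$ form an interval which contains $k_0$ and shrinks to $k_0$ as $u_+\to k_0$. So, for $u_+$ close enough to $k_0$, the shock is $\eta_k$-entropic for all $k\in\K$, but it is not a Kru\v{z}kov solution. \qed

\subsection{Proof of Proposition \ref{propmixed}}
By \eqref{chord}, the hypothesis means that $\sigma(m,p)<\sigma(\beta,p)$. Since $\pt(p)<0$, \eqref{valley} gives
\begin{equation}\label{slopes}
\sigma(w,p)<\sigma(\beta,p)\quad\text{for all }w\in[m,\beta).
\end{equation}
By \eqref{valley} and \eqref{slopes}, $\sigma(w,p)-f'(p)$ has the sign of $w-p$ on $[m,M]$. That is, $f(\cdot|p)\ge0$ on $[m,M]$.

For $\Lambda>0$, let $\zeta(w)=\eta(w|p)+\Lambda(\beta-w)_+$. Then $\zeta(p)=0$, $\zeta>0$ elsewhere, and the solution is $\zeta$-entropic. By \eqref{Dint} and \eqref{chord},
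\[
D_\zeta(p,w)=D(p,w)+\Lambda\,\ind_{w<\beta}\,(p-w)(p-\beta)\bigl(\sigma(\beta,p)-\sigma(w,p)\bigr).
\]
On $[0,M]$, both terms are non-negative. On $[m,0]$, the coefficient of $\Lambda$ has a positive minimum by \eqref{slopes}. So $D_\zeta(p,\cdot)\ge0$ on $[m,M]$ for large $\Lambda$, and Proposition \ref{proplevel}(i) applies. \qed

\appendix
\section{The cubic flux with the quadratic entropy}\label{app}
Let $f(u)=u^3$ and $\eta(u)=u^2$. Then
\[
D(u,v)=\tfrac12(u-v)^4(u+v),\qquad\pd(u)=-u,\qquad\pt(u)=-u/2 .
\]
The example of non-uniqueness in \cite[Appendix A]{Cheng} uses a different entropy and a pair of shocks. For the quadratic entropy and $0<u_R<u_L$, no such pair exists. Indeed, a middle state $u_m$ would need $u_m\ge-u_L$ for the first shock to be entropic, and $u_m<-u_L-u_R$ for the speeds to be ordered. Uniqueness fails nevertheless.

\begin{theorem}
Let $0<u_R<u_L$ and $\eps>0$. The Riemann problem for $u_t+(u^3)_x=0$ with states $u_L,u_R$ has uncountably many $u^2$-entropic weak solutions with $|u|\le u_L+\eps$.
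\end{theorem}
\begin{proof}
Take $J=[-u_L-\eps,u_L+\eps]$. The pair $(u_L,-u_L)$ is a regular zero, and $f''(u_L)f''(-u_L)<0$. Moreover,
\[
\sigma(u_L,-u_L)=u_L^2<u_L^2+u_Lu_R+u_R^2=\sigma(u_L,u_R).
\]
By Proposition \ref{propseed}, $u_L$ is flexible with a speed less than $\sigma(u_L,u_R)$. Since $D(u_L,u_R)>0$, Proposition \ref{propfan} applies.
\end{proof}

\end{document}
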